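\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Do}{\mathbb{D}_0}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\intO}[1]{\int_\Omega #1 \dx}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
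\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\uZ}{\underline{Z}}

\title{A short proof of the vanishing dissipation limit\\
for the Euler system with a polytropic equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl, Klingenberg and Markfelder proved that a smooth solution of the
polytropic Euler system is the limit of weak solutions of the
Navier--Stokes--Fourier system as viscosity, heat conductivity and radiation
vanish. We give a short proof that starts from the weak formulation. In the
variables $p^{1/\gamma}$ and $s$, the relative internal energy is a sum of two
one--dimensional Bregman distances, and its inviscid production is given by an
exact formula with three terms. For no--slip boundaries, the three Kato type
theorems of these authors follow from a single criterion.
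\end{abstract}

\section{Introduction}

Let $\Omega\subset R^3$ be a bounded domain. An inviscid gas with density $\vr$,
velocity $\vu$ and specific internal energy $e$ obeys the \emph{Euler system}
\begin{equation}\label{euler}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p&=0,\\
\partial_t\left(\tfrac12\vr|\vu|^2+\vr e\right)
+\Div\left[\left(\tfrac12\vr|\vu|^2+\vr e+p\right)\vu\right]&=0,
\qquad \vu\cdot\vn|_{\partial\Omega}=0.
\end{aligned}
\end{equation}
We take the \emph{polytropic equation of state} (EOS)
\begin{equation}\label{poly}
p=(\gamma-1)\vr e,\qquad\gamma>1.
\end{equation}
A temperature $\vt$ and an entropy $s$ satisfying Gibbs' relation
$\vt Ds=De+pD(1/\vr)$ are obtained by choosing a function $P$ and setting, with
$Z=\vr\vt^{-1/(\gamma-1)}$,
\begin{equation}\label{eos}
p=\vt^{\frac{\gamma}{\gamma-1}}P(Z),\qquad s=S(Z),\qquad
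S'(Z)=-\frac{\gamma P(Z)-ZP'(Z)}{(\gamma-1)Z^2}.
\end{equation}

The viscous counterpart of \eqref{euler} is the \emph{Navier--Stokes--Fourier
system}. In the form given in \cite{FN}, which includes thermal radiation, it is
\begin{equation}\label{nsf}
\begin{aligned}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad\left(p+\tfrac a3\vt^4\right)
&=\mu\,\Div\bS,\\
\partial_t\Sigma+\Div(\Sigma\vu)+\kappa\,\Div(\vq/\vt)&\ge\sigma,
\qquad \Sigma=\vr s+\tfrac43a\vt^3,\\
\frac{\rm d}{{\rm d}t}\intO{\left(\tfrac12\vr|\vu|^2+\vr e+a\vt^4\right)}&=0.
\end{aligned}
\end{equation}
Here $\mu,\kappa,a>0$ are small parameters. With
$\Do\vu=\frac12(\Grad\vu+\Grad^t\vu)-\frac13\Div\vu\,\mathbb I$, the viscous
stress, the heat flux and the entropy production rate are
\[
\bS=2\widetilde\mu(\vt)\Do\vu+\widetilde\eta(\vt)\Div\vu\,\mathbb I,\qquad
\vq=-\widetilde\kappa(\vt)\Grad\vt,\qquad
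\sigma=\frac\mu\vt\,\bS:\Grad\vu-\frac{\kappa}{\vt^2}\,\vq\cdot\Grad\vt .
\]
On $\partial\Omega$ we always require $\vq\cdot\vn=0$, together with either
\emph{complete slip}, $\vu\cdot\vn=0$ and $(\bS\vn)\times\vn=0$, or
\emph{no--slip}, $\vu=0$.

Feireisl, Klingenberg and Markfelder \cite{FKM} showed that, for any $\gamma>1$
and any $C^1$ solution of \eqref{euler}, \eqref{poly}, one can choose $P$ so that
weak solutions of \eqref{nsf} converge to this solution as $\mu,\kappa,a\to0$
along suitable paths. With complete slip nothing else is needed. With no--slip
they assume one of three conditions modelled on Kato \cite{Kato}, Sueur
\cite{Sue}, and Wang and Zhu \cite{WZ}. Earlier results for $\gamma=5/3$ are due
to Feireisl \cite{Fei}, with a friction term added to \eqref{nsf}, and to
B\v rezina and Feireisl \cite{BF}, on the torus and with a cooling term added.
Faile, Lacroix-Violet and Vasseur \cite{FLV} recently treated limits that are
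entropy waves. Our goal is a simpler proof of all four theorems of \cite{FKM}.

Like \cite{Fei,FKM}, we use the relative energy method of Dafermos \cite{Daf} and
of Feireisl and Novotn\'y \cite{FN12}. The proofs in \cite{Fei,FKM} quote a
relative energy inequality for arbitrary test functions, along with coercivity
estimates in $(\vr,\vt)$. The remainder is then split into essential and residual
parts, which are treated by Taylor expansion and by logarithmic bounds on the
entropy. In the no--slip case, a boundary corrector is carried through the whole
calculation. We replace these steps by three observations.
\begin{itemize}
\item The variable $z=p^{1/\gamma}$ equals $\vr g(s)$ for a convex function $g$.
The relative internal energy $F$ is a sum of Bregman distances of $z^\gamma$ and
of $g$. Thus $\vr(s-s_E)^2\lesssim F$ holds for \emph{all} states, by calculus in
one variable. (The subscript $E$ marks the Euler solution.)
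\item The inviscid part of the remainder is exactly
\[
-\vr\,\vw\otimes\vw:\Grad\vu_E-\vr(s-s_E)\,\vw\cdot\Grad\vt_E
-(\gamma-1)F\,\Div\vu_E,\qquad \vw=\vu-\vu_E,
\]
so it needs neither splitting nor expansion.
\item The no--slip condition adds a single term, which is estimated from the
momentum equation. The corrector never enters the relative energy.
\end{itemize}
Apart from textbook facts, the only result we quote is the Korn--Poincar\'e
inequality, which is also used in \cite{FKM}.

Several ingredients come from elsewhere. The quantity $g(s)$ is the potential
temperature of meteorology, see e.g. \cite{FKNZ}. The first summand of $F$ is the
available elastic energy of Andrews \cite{And}, who split the available energy of
a stratified fluid in the same manner; see also Tailleux \cite{Tai}. The term
$(\gamma-1)F$ has a well known isentropic analogue. The third observation follows
the treatment of barotropic flows by Bardos and Nguyen \cite{BN}, who suggested
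that it should extend to heat conducting fluids. The example \eqref{example} and
the H\"older and Korn estimates of Section \ref{s:cons} are adapted from
\cite{FKM}.

Section \ref{s:prel} introduces weak solutions and the variables $(z,s)$. The
theorems are stated in Section \ref{s:main}. Section \ref{s:cons} estimates the
terms containing $\mu,\kappa,a$, and Section \ref{s:conv} completes the proofs.

\section{Preliminary material}\label{s:prel}

We write $X\lesssim Y$ if $X\le cY$ with $c$ independent of the viscous solution,
of $\mu,\kappa,a$, and of the width of the boundary layer. The notation
$X\approx Y$ means $X\lesssim Y\lesssim X$.

\subsection{Transport coefficients}

Fix $\alpha\in[\frac13,1]$. The transport coefficients are continuous functions
with
\begin{equation}\label{transp}
\widetilde\mu(\vt)\approx1+\vt^\alpha,\qquad
0\le\widetilde\eta(\vt)\lesssim1+\vt^\alpha,\qquad
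\widetilde\kappa(\vt)\approx1+\vt^3 .
\end{equation}
Since $\bS:\Grad\vu=2\widetilde\mu|\Do\vu|^2+\widetilde\eta|\Div\vu|^2$, we have
pointwise
\begin{equation}\label{point}
|\mu\bS|^2\lesssim\mu(1+\vt^{1+\alpha})\sigma,\qquad
|\kappa\vq/\vt|^2\lesssim\kappa(1+\vt^3)\sigma,\qquad
\mu|\Do\vu|^2\lesssim\vt^{1-\alpha}\sigma .
\end{equation}
We use the following exponent and its Sobolev conjugate:
\[
b=\frac{8}{5-\alpha}\in\left[\frac{12}7,2\right],\qquad
b^*=\frac{24}{7-3\alpha}\in[4,6].
\]

The \emph{Korn--Poincar\'e inequality} \cite[Theorem 11.23]{FN} is the following
statement. Let $O\subset R^3$ be a bounded Lipschitz domain, and let $r\ge0$
satisfy $\int_Or\dx\ge c_1>0$ and $\int_Or^\gamma\dx\le c_2$, where $\gamma>1$.
Then
\begin{equation}\label{korn}
\|\vv\|_{W^{1,b}(O)}\le c(O,b,\gamma,c_1,c_2)
\left(\|\Do\vv\|_{L^b(O)}+\int_Or|\vv|\dx\right)
\quad\mbox{for all }\vv\in W^{1,b}(O;R^3).
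\end{equation}

\subsection{Weak solutions}

We need only the following properties of weak solutions of \eqref{nsf}, see
\cite[Chapters 2, 3]{FN} and \cite{FN12}. Almost everywhere, $\vr\ge0$ and
$\vt>0$. For a.a. $t$, the velocity belongs to $W^{1,b}(\Omega;R^3)$, and to
$W^{1,b}_0(\Omega;R^3)$ in the no--slip case. Put
\[
L=\partial_t+\vu\cdot\Grad .
\]
All terms below are integrable, and values at $t=0$ are computed from the initial
data. For $\varphi\in C^1([0,T]\times\Ov\Omega)$ and a.a. $\tau\in(0,T)$,
\begin{gather}
\left[\intO{\vr\varphi}\right]_0^\tau=\int_0^\tau\!\!\intO{\vr L\varphi}\dt,
\label{mass}\\
\left[\intO{\Sigma\varphi}\right]_0^\tau\ge\int_0^\tau\!\!
\intO{\left(\Sigma L\varphi+\kappa\frac\vq\vt\cdot\Grad\varphi
+\sigma\varphi\right)}\dt\quad\mbox{if }\varphi\ge0,
\label{entropy}\\
\left[\intO{\left(\tfrac12\vr|\vu|^2+\vr e+a\vt^4\right)}\right]_0^\tau\le0 .
\label{energy}
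\end{gather}
For any $\vphi\in C^1([0,T]\times\Ov\Omega;R^3)$, define
\begin{equation}\label{mom}
\cB_\tau(\vphi)=\int_0^\tau\!\!\intO{\Big(\vr\vu\cdot L\vphi
+\left(p+\tfrac a3\vt^4\right)\Div\vphi-\mu\bS:\Grad\vphi\Big)}\dt
-\left[\intO{\vr\vu\cdot\vphi}\right]_0^\tau .
\end{equation}
The momentum equation says that $\cB_\tau(\vphi)=0$ whenever
$\vphi\cdot\vn|_{\partial\Omega}=0$ (complete slip), or whenever
$\vphi|_{\partial\Omega}=0$ (no--slip).

\subsection{Equation of state}

We call the EOS \eqref{poly}, \eqref{eos} \emph{admissible} if
$P\in C^1[0,\infty)$ and
\begin{equation}\label{adm}
\begin{gathered}
P(0)=0,\qquad P'>0\ \mbox{on }[0,\infty),\qquad
\gamma P-ZP'>0\ \mbox{on }(0,\infty),\\
P_\infty:=\lim_{Z\to\infty}\frac{P(Z)}{Z^\gamma}>0,\qquad
\lim_{Z\to\infty}S(Z)=0 .
\end{gathered}
\end{equation}
Such an EOS is thermodynamically stable, because
\[
\frac{\partial p}{\partial\vr}=\vt P'(Z)>0,\qquad
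\frac{\partial e}{\partial\vt}=\frac{\gamma P(Z)-ZP'(Z)}{(\gamma-1)^2Z}>0 .
\]
For each $\uZ>0$, an admissible example with $P_\infty=\uZ^{1-\gamma}/\gamma$ is
\begin{equation}\label{example}
P(Z)=\begin{cases}Z,&Z\le\uZ,\\
\frac{\uZ}{\gamma}\big(\gamma-1+(Z/\uZ)^\gamma\big),&Z>\uZ,\end{cases}
\qquad
S(Z)=\begin{cases}1-\log(Z/\uZ),&Z\le\uZ,\\ \uZ/Z,&Z>\uZ.\end{cases}
\end{equation}
Indeed, here $\gamma P-ZP'=(\gamma-1)\min\{Z,\uZ\}$.

\begin{Lemma}\label{L:g}
Let the EOS be admissible, and put $z=p^{1/\gamma}$ and
$H(z)=z^\gamma/(\gamma-1)$. There is $g\in C[0,\infty)\cap C^2(0,\infty)$ with
\[
g(0)=P_\infty^{1/\gamma},\qquad g'>0,\qquad g''>0,\qquad
\lim_{s\to\infty}g(s)/s^2=\infty,
\]
such that for all $\vr,\vt>0$ we have $s>0$ and
\begin{equation}\label{zs}
z=\vr g(s),\qquad\vr e=H(z),\qquad\vt=H'(z)g'(s).
\end{equation}
\end{Lemma}

\begin{proof}
As $Z\to0$, we have $P(Z)\sim P'(0)Z$ and $S'(Z)\sim-P'(0)/Z$. Hence $S$ is a
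decreasing $C^1$ diffeomorphism of $(0,\infty)$ onto itself. Define $g$ by the
first of the formulas
\[
g(S(Z))=\frac{P(Z)^{1/\gamma}}{Z},\qquad
g'(S(Z))=\frac{\gamma-1}{\gamma}P(Z)^{\frac1\gamma-1}.
\]
The second follows by differentiation and \eqref{eos}, and together they give
\eqref{zs}. Since $P'>0>S'$, the second also shows that $g''$ is continuous and
positive. Letting $Z\to\infty$ gives the value $g(0)$. As $Z\to0$, $g(S(Z))$ grows
like $Z^{1/\gamma-1}$, while $S(Z)$ grows like $|\log Z|$.
\end{proof}

Where $\vr=0$, we have $z=\vr e=\vr s=0$, and every product of $\vr$ with a
function of $s$ is read as zero. Since $g(s)\gtrsim1+s$, all states satisfy
\begin{equation}\label{rz}
\vr+\vr s\lesssim z .
\end{equation}

\subsection{Relative energy}

Write $f(y|y_0)=f(y)-f(y_0)-f'(y_0)(y-y_0)$. Consider a reference state
$(z_E,s_E)\in(0,\infty)^2$, with $\vr_E,e_E,\vt_E$ given by \eqref{zs} and
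$p_E=z_E^\gamma$. We define the \emph{relative internal energy} by
\begin{equation}\label{F}
F=H(z|z_E)+H'(z_E)\,\vr\,g(s|s_E).
\end{equation}
Both summands are non--negative. On expanding them, the terms $\pm H'(z_E)z$
cancel. As $z_EH'(z_E)-H(z_E)=p_E$ and $H'(z_E)g(s_E)=\gamma e_E$, we are left
with
\begin{equation}\label{Flin}
F=\vr e-\gamma e_E\vr-\vt_E\,\vr(s-s_E)+p_E .
\end{equation}
This is the thermodynamic part of the functional in \cite{FN12}, without
radiation.

\begin{Lemma}\label{L:F}
Let $(z_E,s_E)$ range over a compact set $K\subset(0,\infty)^2$. There are
constants $M$ and $c(\ep)$ such that, for all $\vr\ge0$, $\vt>0$ and $\ep>0$,
\begin{align}
\vr(s-s_E)^2&\lesssim F,\label{F1}\\
1_{\{\vt>M\}}&\lesssim F,\label{F2}\\
|\vr-\vr_E|+|\vr e-\vr_Ee_E|&\le\ep+c(\ep)F.\label{F3}
\end{align}
\end{Lemma}

\begin{proof}
For $s,z\in[0,\infty)$ consider the quotients
\[
\frac{g(s|s_E)}{(s-s_E)^2},\qquad\frac{g(s|s_E)}{g(s)},\qquad
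\frac{H(z|z_E)}{1+z^\gamma},
\]
the first being equal to $g''(s_E)/2$ at $s=s_E$. They are jointly continuous. At
infinity they tend to $\infty$, $1$ and $1/(\gamma-1)$, uniformly on $K$. The
first is positive, hence bounded away from zero, which proves \eqref{F1}. For each
$h>0$, the other two are bounded away from zero on $|s-s_E|\ge h$ and on
$|z-z_E|\ge h$, respectively.

Let $h\le h_0:=\frac12\min_K\min\{z_E,s_E\}$. We claim that, with some $c_h>0$,
\[
\mbox{either}\quad F\ge c_h(1+z^\gamma),\qquad\mbox{or}\quad
\vr>0,\ |z-z_E|<h,\ |s-s_E|<h .
\]
If $|z-z_E|\ge h$, the first summand of \eqref{F} gives the first alternative.
Otherwise $z\approx1$, so $\vr>0$. If now $|s-s_E|\ge h$, the second summand is
at least a positive multiple of $\vr g(s)=z\approx1+z^\gamma$. This proves the
claim.

In the first alternative, \eqref{rz} gives $1+\vr+\vr e\lesssim F/c_h$. In the
second, $(z,s)$ lies in a fixed compact subset of $(0,\infty)^2$, on which
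$\vt$, $\vr$, $\vr e$ are bounded and uniformly continuous by \eqref{zs}. Taking
$h=h_0$ yields \eqref{F2}, and taking $h$ small in terms of $\ep$ yields
\eqref{F3}.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Unconditional convergence for complete slip}

\begin{Theorem}[Unconditional convergence]\label{T1}
Let $\Omega\subset R^3$ be a bounded Lipschitz domain and let $\gamma>1$. Let
$(\vr_E,\vu_E,e_E)$ be a solution of \eqref{euler}, \eqref{poly} of class
$C^1([0,T]\times\Ov\Omega)$, with $\vr_E,e_E>0$ in $[0,T]\times\Ov\Omega$. Then
there is an admissible EOS such that
\begin{equation}\label{compat}
p_E:=(\gamma-1)\vr_Ee_E>P_\infty\vr_E^\gamma\quad\mbox{in }[0,T]\times\Ov\Omega,
\end{equation}
and every such EOS has the following property.

Assume \eqref{transp} with $\alpha\in[\frac13,1]$. Let $(\vr_n,\vt_n,\vu_n)$ be
weak solutions of \eqref{nsf} with complete slip and with parameters
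\begin{equation}\label{scal}
\mu_n\to0,\qquad a_n\approx\mu_n^{\frac4{1+\alpha}},\qquad
\kappa_na_n^{-3/4}\to0 .
\end{equation}
Suppose that the initial data satisfy $\vr_{n,0}\approx1$, $\vt_{n,0}\approx1$,
$|\vu_{n,0}|\lesssim1$, and
\begin{equation}\label{data}
\big(\vr_{n,0},\vu_{n,0},e(\vr_{n,0},\vt_{n,0})\big)\to(\vr_E,\vu_E,e_E)(0,\cdot)
\quad\mbox{in }L^1(\Omega).
\end{equation}
Then
\begin{equation}\label{concl}
\big(\vr_n,\ \vr_n\vu_n,\ \vr_ne(\vr_n,\vt_n)\big)\to
(\vr_E,\ \vr_E\vu_E,\ \vr_Ee_E)\quad\mbox{in }L^\infty(0,T;L^1(\Omega)).
\end{equation}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 3.1]{FKM}, which asserts convergence in
$L^1((0,T)\times\Omega)$ for one EOS. The EOS chosen there is admissible and
satisfies \eqref{compat}. As in the proof in \cite{FKM}, the regularity of $\vu_E$
is understood up to the boundary. Neither theorem asserts that weak solutions
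exist.
\end{Remark}

\subsection{Conditional convergence for no--slip}

Put $d(x)={\rm dist}[x,\partial\Omega]$ and
$\Omega_\delta=\{x\in\Omega\mid d(x)<\delta\}$. Near the boundary, the normal
velocity is $u^\perp=\vu\cdot\Grad d$.

\begin{Theorem}[Conditional convergence]\label{T2}
Let $\Omega$ be of class $C^2$. Theorem \ref{T1} remains true with no--slip in
place of complete slip, provided that for some sequence $\delta_n\to0+$
\begin{equation}\label{kato}
\mathcal K_n:=\frac1{\delta_n}\int_0^T\!\!\int_{\Omega_{\delta_n}}
\Big(\mu_n|\bS_n|+\vr_n|u_n^\perp||\vu_n|\Big)\dx\dt\to0,
\qquad \bS_n=\bS(\vt_n,\Grad\vu_n).
\end{equation}
\end{Theorem}

\begin{Corollary}\label{C}
In Theorem \ref{T2}, hypothesis \eqref{kato} may be replaced by
\begin{equation}\label{A}
\mu_n\int_0^T\!\!\int_{\Omega_{\mu_n}}
\left(|\bS_n|^2+\frac{\vr_n|\vu_n|^2}{d^2}\right)\dx\dt\to0 .
\end{equation}
It may also be replaced by the existence of $\delta_n\to0+$ such that
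\begin{equation}\label{BC}
\frac{\mu_n}{\delta_n}\to0,\qquad
\frac1{\delta_n}\int_0^T\!\!\int_{\Omega_{\delta_n}}\vt_n^{1+\alpha}\dx\dt\lesssim1,
\end{equation}
and such that one of the following two conditions holds:
\begin{gather}
\frac1{\delta_n^2\mu_n}\int_0^T
\|\vr_nu_n^\perp\|^2_{L^{\frac{24}{17+3\alpha}}(\Omega_{\delta_n})}
\|\vt_n\|^{1-\alpha}_{L^4(\Omega_{\delta_n})}\dt\to0,\label{B}\\
\alpha=1\quad\mbox{and}\quad
\frac1{\mu_n}\int_0^T\|\vr_nu_n^\perp\|^2_{L^2(\Omega_{\delta_n})}\dt\to0 .
\label{Cc}
\end{gather}
\end{Corollary}

The three cases contain Theorems 3.4, 3.5 and 3.6 of \cite{FKM}, respectively;
note that $\|\vt^{(1-\alpha)/2}\|^2_{L^{8/(1-\alpha)}}=\|\vt\|_{L^4}^{1-\alpha}$.
Each of \eqref{A} and \eqref{B} omits one term of the corresponding hypothesis
there.

From now on we drop the index $n$ and assume $a\le1$.

\section{Consistency of the approximation}\label{s:cons}

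This section applies to both boundary conditions.

\subsection{Temperature of the Euler solution}

The EOS \eqref{example} satisfies \eqref{compat} when $\uZ$ is large. Now fix any
admissible EOS satisfying \eqref{compat}. By Lemma \ref{L:g},
\[
z_E=p_E^{1/\gamma},\qquad s_E=g^{-1}(z_E/\vr_E),\qquad\vt_E=H'(z_E)g'(s_E)
\]
are positive $C^1$ functions on $[0,T]\times\Ov\Omega$, so Lemma \ref{L:F}
applies. With $L_E=\partial_t+\vu_E\cdot\Grad$, we have
\begin{equation}\label{LE}
L_E\vu_E=-\frac{\Grad p_E}{\vr_E},\qquad L_Ep_E=-\gamma p_E\,\Div\vu_E,\qquad
L_E\vt_E=-(\gamma-1)\vt_E\,\Div\vu_E .
\end{equation}
The first two identities are the momentum and energy equations in
non--conservative form. The second gives $L_Ez_E=-z_E\Div\vu_E$. Since $\vr_E$
solves the same equation, $L_Es_E=0$, and the third identity follows.

With $\vw=\vu-\vu_E$, the \emph{relative energy} and the \emph{dissipation} are
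\[
E=\tfrac12\vr|\vw|^2+F+a\vt^4,\qquad\cE(t)=\intO{E},\qquad\cD(t)=\intO{\sigma}.
\]

\subsection{Uniform bounds}

Use \eqref{energy} and \eqref{rz}, and take $\varphi=1$ in \eqref{mass} and
\eqref{entropy}. This gives, for a.a. $t$,
\begin{equation}\label{unif}
\intO{\left(\vr|\vu|^2+z^\gamma+\vr^\gamma+a\vt^4\right)}\lesssim1,\qquad
\intO{\vr}\approx1,\qquad\int_0^T\cD\dt\lesssim1 .
\end{equation}
In particular $\cE\in L^\infty(0,T)$. Since $\frac1b=\frac12+\frac{1-\alpha}8$,
the last inequality in \eqref{point} and H\"older's inequality yield
\begin{equation}\label{holder}
\|\Do\vu\|_{L^b(O)}\lesssim\mu^{-1/2}\|\vt\|_{L^4(O)}^{\frac{1-\alpha}2}\sqrt\cD
\quad\mbox{for every open }O\subset\Omega .
\end{equation}

\subsection{Consistency}

\begin{Lemma}\label{L:cons}
Let $\omega=a^{1/4}+\kappa a^{-3/4}$. For a.a. $t\in(0,T)$,
\[
\intO{\left(\mu|\bS|+\kappa\frac{|\vq|}\vt+a\vt^3(1+|\vu|)\right)}
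\lesssim\omega+\sqrt{\cD\,(\cE+\omega)} .
\]
\end{Lemma}

\begin{proof}
Put $\lambda=a^{1/4}$ and $N=\|\lambda\vt\|_{L^4(\Omega)}$. Then
$\mu\approx\lambda^{1+\alpha}\le\omega$, $N\lesssim1$ and $N^4\le\cE$. By
\eqref{F2},
\[
\mu(1+\vt^{1+\alpha})\lesssim\mu+1_{\{\vt>M\}}(\lambda\vt)^{1+\alpha}
\le\mu+1_{\{\vt>M\}}+a\vt^4\lesssim\omega+E .
\]
Moreover, $\kappa\intO{(1+\vt^3)}\lesssim\kappa\lambda^{-3}\le\omega$. The bounds
on the stress and on the heat flux now follow from \eqref{point} and the
Cauchy--Schwarz inequality.

By \eqref{unif}, we may apply \eqref{korn} with $r=\vr$, and
$\intO{\vr|\vu|}\lesssim1$. As $b^*\ge4$, Sobolev's inequality and \eqref{holder}
give
\[
\|\vu\|_{L^4(\Omega)}\lesssim1+\mu^{-1/2}\lambda^{-\frac{1-\alpha}2}\sqrt\cD
\approx1+\lambda^{-1}\sqrt\cD .
\]
Since $N^3\lesssim N^2\le\sqrt\cE$, we conclude that
\[
\intO{a\vt^3(1+|\vu|)}\lesssim\lambda N^3\left(1+\|\vu\|_{L^4(\Omega)}\right)
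\lesssim\lambda+\sqrt{\cD\,\cE}.\qedhere
\]
\end{proof}

\section{Convergence}\label{s:conv}

\subsection{The relative energy inequality}

Let $A=\frac12|\vu_E|^2-\gamma e_E+\vt_Es_E$. By \eqref{Flin},
\begin{equation}\label{comb}
E-\tfrac43a\vt^3\vt_E=\left(\tfrac12\vr|\vu|^2+\vr e+a\vt^4\right)
+\vr A-\vr\vu\cdot\vu_E-\Sigma\vt_E+p_E .
\end{equation}
Differentiating $\gamma e_E=H'(z_E)g(s_E)$ gives
$\gamma Le_E=Lp_E/\vr_E+\vt_ELs_E$. Therefore
\[
LA=\vu_E\cdot L\vu_E-\frac{Lp_E}{\vr_E}+s_EL\vt_E .
\]
To the first four terms on the right of \eqref{comb} we apply, in this order,
\eqref{energy}, \eqref{mass} with $\varphi=A$, the definition \eqref{mom} with
$\vphi=\vu_E$, and \eqref{entropy} with $\varphi=\vt_E$. For the fifth term,
\eqref{LE} and $\vu_E\cdot\vn|_{\partial\Omega}=0$ give
$\frac{\rm d}{{\rm d}t}\intO{p_E}=-(\gamma-1)\intO{p_E\Div\vu_E}$. Adding up, we
obtain
\begin{equation}\label{rei}
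\left[\cE-\tfrac43\intO{a\vt^3\vt_E}\right]_0^\tau
+\int_0^\tau\!\!\intO{\vt_E\sigma}\dt
\le\cB_\tau(\vu_E)+\int_0^\tau\!\!\intO{(Q+R)}\dt,
\end{equation}
where
\begin{align*}
Q&=-\vr\vw\cdot L\vu_E-\frac\vr{\vr_E}Lp_E-\vr(s-s_E)L\vt_E
-\big(p+(\gamma-1)p_E\big)\Div\vu_E,\\
R&=\mu\bS:\Grad\vu_E-\kappa\frac\vq\vt\cdot\Grad\vt_E-\tfrac43a\vt^3L\vt_E
-\tfrac a3\vt^4\Div\vu_E .
\end{align*}

In $Q$, substitute $L=L_E+\vw\cdot\Grad$ and use \eqref{LE}. The two terms
containing $\vw\cdot\Grad p_E$ cancel. The coefficient of $\Div\vu_E$ is
\[
(\gamma-1)\big(\gamma e_E\vr+\vt_E\,\vr(s-s_E)-\vr e-p_E\big)=-(\gamma-1)F .
\]
Hence
\begin{equation}\label{Q}
Q=-\vr\,\vw\otimes\vw:\Grad\vu_E-\vr(s-s_E)\,\vw\cdot\Grad\vt_E
-(\gamma-1)F\,\Div\vu_E,
\end{equation}
and \eqref{F1} shows that $|Q|\lesssim E$.

Lemma \ref{L:cons} and Young's inequality give
$\intO{|R|}\le(\min\vt_E)\,\cD+c\,(\cE+\omega)$, and the first term is absorbed by
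the left side of \eqref{rei}. Finally, $\intO{a\vt^3}\lesssim a^{1/4}\le\omega$ by
\eqref{unif}. Thus, for either boundary condition and a.a. $\tau\in(0,T)$,
\begin{equation}\label{gron}
\cE(\tau)\le\cE(0)+c\,\omega+c\int_0^\tau\cE\dt+\cB_\tau(\vu_E).
\end{equation}

\subsection{Strong convergence: proof of Theorem \ref{T1}}\label{ss:strong}

The initial values of $(z,s)$ stay in a compact subset of $(0,\infty)^2$. Since
$z=((\gamma-1)\vr e)^{1/\gamma}$ and $s=g^{-1}(z/\vr)$, they converge in measure
to $(z_E,s_E)(0,\cdot)$ by \eqref{data}. So $E(0,\cdot)$ is uniformly bounded and
tends to zero in measure, whence $\cE(0)\to0$. Also, $\omega\to0$ by \eqref{scal}.

With complete slip we have $\cB_\tau(\vu_E)=0$, and Gronwall's lemma applied to
\eqref{gron} gives
\[
\|\cE\|_{L^\infty(0,T)}\lesssim\cE(0)+a^{1/4}+\kappa a^{-3/4}\to0 .
\]
Integrate \eqref{F3} over $\Omega$, let $n\to\infty$, and then let $\ep\to0$. This
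proves \eqref{concl} for $\vr$ and $\vr e$. For the momentum, write
$\vr\vu-\vr_E\vu_E=\vr\vw+(\vr-\vr_E)\vu_E$ and note that
$\|\vr\vw\|^2_{L^1(\Omega)}\le2\cE\intO{\vr}$. \qed

\subsection{Boundary layer: proof of Theorem \ref{T2}}

As $\partial\Omega$ is of class $C^2$, for small $\delta$ we have
$|\Omega_\delta|\lesssim\delta$ and $d\in C^2(\Ov{\Omega_\delta})$, with
$|\Grad d|=1$ and $\Grad d=-\vn$ on $\partial\Omega$, see \cite{Foote}. The $C^1$
function $\vu_E\cdot\Grad d$ vanishes on $\partial\Omega$, so
$|\vu_E\cdot\Grad d|\lesssim d$. Fix a smooth $\xi$ with $\xi=1$ near $0$ and
$\xi=0$ on $[1,\infty)$, and put $\vv=\xi(d/\delta)\vu_E$. This field vanishes
outside $\Omega_\delta$, and
\[
|\vv|+|\Div\vv|+\delta|\Grad\vv|\lesssim1,\qquad
|L\vv|\lesssim1+|\vu|+|u^\perp|/\delta .
\]
Since $\vu_E-\vv$ vanishes on $\partial\Omega$, the momentum equation gives
$\cB_\tau(\vu_E)=\cB_\tau(\vv)$. By \eqref{F3} with $\ep=1$, and by \eqref{unif},
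\[
\vr|\vu|(1+|\vu|)+p+a\vt^4\lesssim1+E,\qquad
\int_{\Omega_\delta}\vr|\vu|\dx\lesssim
\left(\int_{\Omega_\delta}\vr\dx\right)^{1/2}
\lesssim\delta^{\frac{\gamma-1}{2\gamma}} .
\]
The second bound also holds at $t=0$. Inserting these estimates in \eqref{mom}, we
find
\[
|\cB_\tau(\vu_E)|\lesssim\delta^{\frac{\gamma-1}{2\gamma}}+\mathcal K
+\int_0^\tau\cE\dt .
\]
Now \eqref{gron}, \eqref{kato} and Gronwall's lemma give
$\|\cE\|_{L^\infty(0,T)}\to0$, and \eqref{concl} follows as in Section
\ref{ss:strong}. \qed

\subsection{The three criteria: proof of Corollary \ref{C}}

Condition \eqref{A} implies \eqref{kato} with $\delta=\mu$. Indeed,
$1/\mu\le\mu/d^2$ in $\Omega_\mu$, and
\[
\int_0^T\!\!\int_{\Omega_\mu}|\bS|\dx\dt\lesssim
\left(\mu\int_0^T\!\!\int_{\Omega_\mu}|\bS|^2\dx\dt\right)^{1/2}.
\]
In the other two cases we verify \eqref{kato} for the layer of width $\delta/2$.

\subsubsection{Viscous stress}

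By \eqref{point}, \eqref{unif} and \eqref{BC},
\[
\frac1\delta\int_0^T\!\!\int_{\Omega_\delta}\mu|\bS|\dx\dt\lesssim
\frac{\sqrt\mu}\delta
\left(\int_0^T\!\!\int_{\Omega_\delta}(1+\vt^{1+\alpha})\dx\dt\right)^{1/2}
\lesssim\sqrt{\frac\mu\delta}\to0 .
\]

\subsubsection{Convective term}

We first show that, for $b\le m\le b^*$ and small $\delta$,
\begin{equation}\label{layer}
\|\vu\|_{L^m(\Omega_{\delta/2})}\lesssim
\delta^{1+\frac3m-\frac3b}\|\Do\vu\|_{L^b(\Omega_\delta)} .
\end{equation}
Extend $\vu$ by zero, and let $B$ be an open ball of radius $\delta$ centred on
$\partial\Omega$. Then $|B\setminus\Omega|\gtrsim|B|$ and
$B\cap\Omega\subset\Omega_\delta$. Rescale $B$ to the unit ball and apply
\eqref{korn}, with $r$ the indicator function of the image of $B\setminus\Omega$.
The weighted term vanishes, so Sobolev's inequality gives
\[
\|\vu\|_{L^m(B)}\lesssim\delta^{1+\frac3m-\frac3b}\|\Do\vu\|_{L^b(B\cap\Omega)} .
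\]
Let the centres run through a maximal $\delta/2$--separated subset of
$\partial\Omega$. The balls then cover $\Omega_{\delta/2}$, with overlap bounded by
an absolute constant. Summing the $m$-th powers and using $m\ge b$, we obtain
\eqref{layer}.

Let $m'$ be the H\"older conjugate of $m$. Combining \eqref{layer} with
\eqref{holder} for $O=\Omega_\delta$, and using $\int_0^T\cD\dt\lesssim1$, we get
\[
\frac1\delta\int_0^T\!\!\int_{\Omega_{\delta/2}}\vr|u^\perp||\vu|\dx\dt\lesssim
\left(\frac{\delta^{\frac6m-\frac6b}}{\mu}\int_0^T
\|\vr u^\perp\|^2_{L^{m'}(\Omega_\delta)}
\|\vt\|^{1-\alpha}_{L^4(\Omega_\delta)}\dt\right)^{1/2}.
\]
For $m=b^*$, the expression in parentheses is the one in \eqref{B}. For $\alpha=1$
and $m=b=2$, it is the one in \eqref{Cc}. In both cases \eqref{kato} holds with
$\delta_n/2$ in place of $\delta_n$. \qed

\end{document}
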